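# How Much Interference Survives the Environment in Chaotic Quantum Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much interference survives when a particle in a driven, analytic, anharmonic potential is weakly coupled to a bath. Let $D$ be the momentum diffusion constant, with $\hbar^{4/3}\lesssim D\lesssim\hbar$. We prove that an evolving wave packet stays within trace distance $Ct\,e^{-cD^3/\hbar^4}$ of a positive mixture of Gaussian wave packets. The best previous bound was of order $t\hbar^2D^{-3/2}$. We also prove that the exponent is optimal: every such potential turns some admissible packet into a state with Wigner negativity at least $e^{-CD^3/\hbar^4}$. Both bounds hold when the bath couples to position alone, and at high temperature they do not depend on the friction. They follow from a convergent cluster expansion of the influence functional.

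---

Chaotic motion stretches and folds a wave packet, and the folds interfere. An environment can suppress this interference [1,2]. Helmkamp and Browne [1] simulated a particle in a driven cosine well coupled to a bath of oscillators. The nodes of the first tendril disappeared as the quality factor $Q$ fell from $10^4$ to $10^3$, long before the particle had lost appreciable energy. They concluded that noise is responsible for the dephasing. They also found that some interference persists among paths created by the noise. Their evidence was numerical, at one value of $\hbar$, and gave no law for the amount of interference that remains.

The strongest general results are due to Hernández, Ranard and Riedel [3,4]. For noise acting in all phase space directions, with $D\le\hbar$, they construct a positive mixture of squeezed Gaussian packets within trace distance $O(t\Lambda^{-1/2})$ of the true state, where

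$$\Lambda=D^3/\hbar^4 .$$

The same mixture approximates the Fokker–Planck solution. Related power-law estimates were obtained by Galkowski and Zworski [5], by Li [6] and, for coupling to position alone, by Smith [7]. The threshold $\Lambda\sim1$ for agreement with the Fokker–Planck equation is sharp up to logarithms [8]. Reference [8] also cites evidence that the distance to the closest classical approximation may grow at the rate $\Lambda^{-1/2}$.

A solvable example suggests that much less interference remains. A single cubic phase gate acting on a noisy Gaussian state gives a Wigner function of Airy type. Its negativity never vanishes [9], but can be exponentially small [10]. That calculation relies on a closed form, which is unavailable once kinetic and potential energy act together.

In this Letter we show that the residual interference for the full dynamics is $e^{-\Theta(\Lambda)}$. We keep from Ref. [3] the idea of repeatedly splitting a state into packets of bounded squeezing. We replace its local harmonic approximation by an exact treatment of each time step.

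The isolated particle has $d$ degrees of freedom, phase space point $z=(x,p)$, and Hamiltonian

$$H=\tfrac12p^2+\tfrac12x\cdot Kx-f(t)\cdot x+V(x,t),\qquad V(x,t)=\int e^{iq\cdot x}v(q,t)\,\nu(dq).\tag{1}$$

Here $K$ is a constant symmetric matrix and $f$ is continuous. The measure $\nu$ is positive and even, with $\int e^{a_0|q|}d\nu<\infty$ for some $a_0>0$. The function $v$ is continuous in $t$, with $|v|\le1$ and $v(-q,t)=\overline{v(q,t)}$. After the mass is rescaled, this includes the driven cosine well of Ref. [1].

We describe the bath by the Caldeira–Leggett equation [11] in completely positive form [12],

$$\dot\rho=-\frac i\hbar[H,\rho]-\sum_{j=1}^d\Big(\frac{i\gamma}{2\hbar}[x_j,\{p_j,\rho\}]+\frac D{\hbar^2}[x_j,[x_j,\rho]]+\frac{D'}{\hbar^2}[p_j,[p_j,\rho]]\Big).\tag{2}$$

Since $V$ is bounded, the Dyson series about the Gaussian evolution with $V=0$ defines the solution. We assume

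$$\Lambda\ge\Lambda_0,\qquad D\le\hbar,\qquad 0\le\hbar\gamma\le c_0D,\qquad \frac{\hbar^2\gamma^2}{16D}\le D'\le D.\tag{3}$$

Pure position noise, $\gamma=D'=0$, is allowed. With $D=\gamma k_BT$, the third condition says that the temperature is high. The first two, with $\Lambda_0\ge1$, imply $D\ge\hbar^{4/3}\ge\hbar^2$ and $\Lambda\le1/\hbar\le1/D$.

A *packet* $\rho_{z,\sigma}$ is a pure Gaussian state with center $z$ and covariance matrix

$$\sigma\le s_0\equiv\frac{\hbar^2}{2c_1D}.\tag{4}$$

We will have $c_1\le\frac12$, so ordinary coherent states are packets.

**Theorem.** *There are positive constants $\tau,c_0,c_1,\Lambda_0,c,C$, depending only on the Hamiltonian, such that the following hold under (3).*

*(a) If $\rho(0)$ is a mixture of packets, then for every $t\ge\tau$ there is a probability measure $\mu_t$ on packets with*

$$\Big\|\rho(t)-\int\rho_{z,\sigma}\,d\mu_t\Big\|_1\le Ct\,e^{-c\Lambda}.\tag{5}$$

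*The measure $\mu_t$ is the law of a Markov chain whose steps last between $\tau/2$ and $\tau$. In each step the center lands within root-mean-square distance $C\hbar/\sqrt D$ of the damped classical trajectory from its previous position.*

*(b) Suppose also that $V(\cdot,0)$ is not constant and $D\le c_0\hbar$. Then there is an initial packet whose Wigner function at time $\tau$ takes a value below $-\hbar^{-d}e^{-C\Lambda}$.*

The Wigner function of any trace-class operator is bounded by $(\pi\hbar)^{-d}$ times its trace norm. Part (b) therefore bounds from below the distance to every state with a nonnegative Wigner function. Let $\Delta$ be the largest trace distance at time $\tau$, over initial packets, from the set of all mixtures of Gaussian states. Under the hypotheses of (b), after adjusting the constants,

$$e^{-CD^3/\hbar^4}\le\Delta\le e^{-cD^3/\hbar^4}.\tag{6}$$

For $D=\hbar^{4/3-\alpha}$ with $0<\alpha\le\frac13$, the mixture of Ref. [3] is controlled for times of order $\hbar^{-3\alpha/2}$. Equation (5) extends this to $\exp(c\hbar^{-3\alpha})$.

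We begin the proof with one time step, which we take to be $[0,\tau]$. Constants $c,C$ may change from line to line, and we write $S(k,k)=k\cdot Sk$ for a matrix $S$. Let $A(z,k)$ be the Weyl symbol of the Heisenberg evolution of $e^{ik\cdot\hat z}$. An initial Wigner function $W_0$ then gives the final characteristic function

$$\chi(k)=\int A(z,k)W_0(z)\,dz.\tag{7}$$

For $V=0$, symbols evolve as observables of a linear Langevin process $z(t)=z^0(t)+X(t)$. Here

$$\dot z^0=Bz^0+(0,f),\qquad z^0(0)=z,\qquad B=\begin{pmatrix}0&1\\-K&-\gamma\end{pmatrix},$$

and $X$ is the centered Gaussian response to the noise, with $X(0)=0$. Let $\Sigma$ be the covariance of $X(\tau)$. Let $y(t)$ be the momentum part of $e^{B^T(\tau-t)}k$, and set $\|k\|^2=\Sigma(\bar k,k)/D\tau$.

We have $\Sigma(\bar k,k)\ge2D\int_0^\tau|y|^2dt$. The function $y$ solves a linear second-order equation and is nearly affine for small $\tau$. Its maximum and its root-mean-square value are thus both comparable to $|k_p|+\tau|k_x|$. Hence, uniformly for small $\tau$,

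$$\max|y|\le C\|k\|,\qquad c\tau|k|\le\|k\|\le C|k|,\qquad \mathrm{Cov}\,X(t)\le CD\tau.\tag{8}$$

**Lemma 1.** *There is an $a>0$ such that, for all small $\tau$ and with constants independent of $\tau$, the following hold. For $|\mathrm{Im}\,z|<a$ and complex $k$ with $\|k\|\le a/2\hbar$, we have $A=e^F$, where*

$$F(z,k)=ik\cdot m(z)-\tfrac12S_z(k,k)+E(z,k),\tag{9}$$

$$|k\cdot(m-z^0(\tau))|\le C\tau\|k\|,\quad |(S_z-\Sigma)(k,k)|\le C\tau^2D\|k\|^2,\quad |E|\le C\tau\hbar^2\|k\|^3 .$$

*These functions are holomorphic, and $m$ and $S_z$ are real for real $z$. The third and fourth $k$ derivatives of $E$ are $O(\hbar^2)$ and $O(\hbar^3)$. For all real $z$ and $k$,*

$$|A(z,k)|\le\exp\big[-\tfrac14\min\{\Sigma(k,k),\,a^2/D\tau\}\big].\tag{10}$$

*Proof.* The potential adds to the Langevin generator the operator

$$\mathcal Q_t\,e^{ik\cdot z}=\sum_{\epsilon=\pm1}\int\nu(dq)\,\frac{\epsilon\,v(q,t)}{i\hbar}\,e^{i\epsilon\hbar q\cdot k_p/2}\,e^{i(k\cdot z+q\cdot x)} .$$

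We expand in $\mathcal Q$, as is customary for potentials given by Fourier measures [13]. Let $G(t)$ be the upper right block of $e^{Bt}$ for $t>0$, and zero otherwise. At a vertex $(t_j,q_j,\epsilon_j)$, the momentum wave number is $y(t_j)+\sum_iG(t_i-t_j)^Tq_i$. Averaging over $X$ gives

$$A=e^{ik\cdot z^0(\tau)-\Sigma(k,k)/2}\sum_{n\ge0}\frac1{n!}\sum_{\epsilon_1,\dots,\epsilon_n}\int\prod_{j}\big[w_j\,dt_j\,\nu(dq_j)\big]\;e^{-\frac12\sum_{i,j}U_{ij}},\tag{11}$$

where $U_{ij}=\Gamma_{ij}-iJ_{ij}$ and

$$\begin{aligned}
w_j&=\frac{\epsilon_jv(q_j,t_j)}{i\hbar}\exp\Big\{iq_j\cdot\big[x^0(t_j)+\tfrac12\epsilon_j\hbar y(t_j)\big]-\Gamma_j\Big\},\\
J_{ij}&=\tfrac12\hbar\big[\epsilon_j\,q_i\cdot G(t_i-t_j)q_j+\epsilon_i\,q_j\cdot G(t_j-t_i)q_i\big],\\
\Gamma_{ij}&=\big\langle q_i\cdot X_x(t_i)\;q_j\cdot X_x(t_j)\big\rangle,\qquad
\Gamma_j=\big\langle q_j\cdot X_x(t_j)\;k\cdot X(\tau)\big\rangle .
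\end{aligned}$$

The matrix $(\Gamma_{ij})$ is positive semidefinite. By (8),

$$|J_{ij}|\le C\hbar\tau|q_i||q_j|,\qquad|\Gamma_{ij}|\le CD\tau|q_i||q_j|,\qquad|\Gamma_j|\le CD\tau\|k\||q_j|.$$

For small $a$ we therefore have $|w_j|\le\hbar^{-1}e^{a_0|q_j|/4}$ in the domain

$$|\mathrm{Im}\,z|<a,\qquad\hbar\|\mathrm{Im}\,k\|<a,\qquad D\tau\|k\|<a.\tag{12}$$

This domain contains the ball $\|k\|<a/\hbar$.

The logarithm of the series in (11) is its Mayer series of connected graphs. We use the tree formula [14], which holds for any complex symmetric $U$:

$$\sum_{\text{connected graphs}}\ \prod_{ij}(e^{-U_{ij}}-1)=\sum_{\text{trees }\mathcal T}\ \prod_{ij\in\mathcal T}(-U_{ij})\;\Big\langle e^{-\sum_{i<j}\alpha_{ij}U_{ij}}\Big\rangle_{\mathcal T}.$$

The average is over a probability distribution of real positive semidefinite matrices $\alpha$ with unit diagonal. With the diagonal terms of (11) included, the exponential becomes $\exp(-\frac12\sum_{i,j}\alpha_{ij}U_{ij})$. Its modulus is at most one, because $\mathrm{Tr}(\alpha\Gamma)\ge0$.

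For $n\ge2$, Cayley's formula gives

$$\sum_{\mathcal T}\prod_{ij\in\mathcal T}|q_i||q_j|=\Big(\prod_j|q_j|\Big)\Big(\sum_j|q_j|\Big)^{n-2}.$$

We also have $(\sum|q_j|)^l\le l!\,(4/a_0)^l\prod e^{a_0|q_j|/4}$. Each vertex thus costs $C\tau/\hbar$ and each edge costs $C\hbar\tau$. The $n$th Mayer term is at most

$$C(\tau/\hbar)(C\tau^2)^{n-1}.$$

An extra factor $n(1+\sum|q_j|)^2$ in the integrand changes only $C$. For small $\tau$ the Mayer series converges uniformly in (12), to a function we call $\Psi/\hbar$. Thus

$$F=ik\cdot z^0(\tau)-\tfrac12\Sigma(k,k)+\Psi/\hbar .$$

Since $A(z,0)=1$ at every strength of the potential, $\Psi(z,0)=0$.

Write $\Psi=\Psi_0+\Psi_1$. Here $\Psi_0$ is obtained by setting $\Gamma_{ij}=\Gamma_j=0$ and replacing the averaged exponential by one. These replacements have the following costs in $\Psi$.

- Replacing the exponential costs $C\tau\cdot\hbar\tau$, since $|e^{-u}-1|\le|u|$ for $\mathrm{Re}\,u\ge0$.
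- Removing $\Gamma_{ij}$ from the edges affects only $n\ge2$, and costs $C\tau^3D/\hbar$.
- Removing $\Gamma_j$ costs $C\tau\cdot D\tau\|k\|$.

As $\hbar\le D/\hbar$, we obtain

$$|\Psi_0|\le C\tau,\qquad|\Psi_1|\le C\tau^2(D/\hbar)(1+\hbar\|k\|).\tag{13}$$

A term of $\Psi_0$ has $n$ vertices and $n-1$ edges. Each vertex and each edge carries one sign $\epsilon$ and one explicit factor $i^{\pm1}$. Reversing all signs shows that $\Psi_0$ is odd in $k$. Reversing all $q_j$ shows that it is imaginary for real $z,k$. Cauchy's estimates on $\|k\|<a/\hbar$ now give (9) and the bounds that follow it, and $\Psi_0$ does not contribute to $S_z$. The reality statements follow from $A(z,-k)=\overline{A(z,k)}$ for real arguments.

For real arguments in (12), we claim that $|\mathrm{Re}\,\Psi|/\hbar\le C\tau^2D\|k\|^2$. If $\hbar\|k\|\ge a/2$, this follows from (13). Otherwise $\mathrm{Re}\,\Psi$ is the even part of $\Psi_1$, which vanishes to second order at $k=0$, and Cauchy's estimate applies. Hence $\mathrm{Re}\,F\le-\frac14\Sigma(k,k)$ for small $\tau$.

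It remains to treat real $k$ with $D\tau\|k\|\ge a$. The Gaussian factors in a term of (11) combine to $e^{-N^2/2}$, where $N$ is the standard deviation of $k\cdot X(\tau)+\sum q_j\cdot X_x(t_j)$. We have

$$N\ge\sqrt{D\tau}\,\Big(\|k\|-C\sum|q_j|\Big).$$

Use $-N^2/2\le u^2/2-uN$ with $u=a/\sqrt{D\tau}$, and sum the series. This gives

$$|A|\le\exp\Big(\frac{a^2}{2D\tau}-a\|k\|+\frac{C\tau}\hbar\Big)\le e^{-a^2/4D\tau},$$

because $D\le\hbar$ and $\tau$ is small. ∎

We next compare $m$ with the damped classical flow $\varphi$ over the step. Let $A_t$ and $m_t$ refer to the interval $[0,t]$, and let $z$ be real. Ehrenfest's relation reads

$$\dot m_t=Bm_t+\Big(0,\ f-\int iq\,v\,A_t\big(z,(q,0)\big)\,\nu(dq)\Big).$$

For $\|(q,0)\|\le a/2\hbar$, Eqs. (9) and (10) give

$$|A_t(z,(q,0))-e^{iq\cdot m_{t,x}}|\le CD(|q|^2+|q|^3).$$

For larger $q$ the same bound holds because $|A_t|\le1$ and $D\ge\hbar^2$. So $m_t$ obeys the classical equation up to a force $O(D)$, and Gronwall's inequality gives $|m-\varphi|\le CD$.

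From now on $\tau$ is fixed, and constants may depend on it. All estimates are uniform for steps between $\tau/2$ and $\tau$. We choose $c_1\le\frac12$ so that $S_z\ge c_1D$ for real $z$. The second derivatives of $m$ and $\varphi$ are bounded, so interpolation gives $|\nabla m-\nabla\varphi|\le C\sqrt D$.

Consider a packet $\rho_{z_0,\sigma}$. The matrix $M=e^{\gamma\tau/2}\nabla\varphi(z_0)$ is symplectic, and

$$|\nabla m(z_0)-M|\le C(\gamma+\sqrt D)\le C(c_0+\Lambda^{-1/3})\,D/\hbar.\tag{14}$$

Put $S=S_{z_0}$ and $\sigma_1=M\sigma M^T$, and define

$$\mathcal N(k)=D|k|^2+(D/\hbar^2)\,|\sigma_1k|^2 .$$

**Lemma 2.** *Let $\delta$ be small, $c_0\le\delta$ and $\Lambda\ge\delta^{-3}$. On the complex ball $|k|\le L\equiv\delta D/\hbar^2$, the evolved packet has characteristic function*

$$\chi(k)=\exp\big[ik\cdot\bar z-\tfrac12(\sigma_1+S)(k,k)+g(k)\big],\qquad|g(k)|\le C\delta\,\mathcal N(k).\tag{15}$$

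*Here $g$ is holomorphic, $\bar z$ is real, $|\bar z-m(z_0)|\le Cs_0$, and $C$ does not depend on $\delta$.*

*Proof.* By (7), $\chi=\langle e^{F(z_0+Z)}\rangle$, where $Z$ is a centered Gaussian vector of covariance $\sigma$. For $|\mathrm{Im}\,z|\le a/2$, Lemma 1 and Cauchy's estimates bound the first two $z$ derivatives of $F$ by $C|k|$. Since $s_0|k|\le C\delta$, the saddle point equation

$$\zeta=\sigma\nabla F(z_0+\zeta)$$

is a contraction. Its solution is holomorphic in $k$ and satisfies $|\zeta|\le C\delta$. Shifting the contour by $\zeta$ gives

$$\chi=\exp\big[F(z_0+\zeta)-\tfrac12\zeta\cdot\sigma^{-1}\zeta\big]\,\langle e^{Y(Z)}\rangle .$$

Here $Y$ is the remainder after the linear Taylor expansion of $F$ about $z_0+\zeta$, so $|Y|\le C|k||Z|^2$. Thus $\langle e^Y\rangle=e^{\ell(k)}$ with $|\ell|\le Cs_0|k|$.

Let $h=\nabla F(z_0)$. The saddle point equation gives $|\zeta|\le2|\sigma h|$ and $|\sigma^{-1}\zeta-h|\le C|k||\zeta|$. Completing the square,

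$$\log\chi=F(z_0)+\tfrac12h\cdot\sigma h+O(|k||\sigma h|^2)+\ell(k).$$

By (9) and (14), $h=iM^Tk+h_1$ with $|h_1|\le C\delta(D/\hbar)|k|$. Also $|\sigma M^Tk|\le C|\sigma_1k|$. It follows that each of

$$|h_1||\sigma M^Tk|,\qquad s_0|h_1|^2,\qquad|k||\sigma h|^2,\qquad|E(z_0,k)|$$

is at most $C\delta\mathcal N(k)$.

We absorb the linear part of $\ell$ into $\bar z$, which is real because $\chi(-k)=\overline{\chi(k)}$ for real $k$. By Schwarz's lemma, the rest of $\ell$ is at most $Cs_0|k|^2/L\le CD|k|^2/(\delta\Lambda)$. This too is at most $C\delta\mathcal N(k)$. ∎

We now choose the shape of the new packets. With $\beta=c_1D/\hbar$ and the matrix $\lambda=2\sigma_1/\hbar$, set

$$\sigma_2=\frac\hbar2\,\frac{\lambda+\beta}{1+\beta\lambda},\qquad R=\sigma_1+S-\sigma_2 .$$

The map $\lambda\mapsto(\lambda+\beta)/(1+\beta\lambda)$ commutes with inversion. It therefore sends positive symplectic matrices to positive symplectic matrices, and $\sigma_2$ describes a pure state. The map is bounded by $1/\beta$, so $\sigma_2$ obeys (4). Since $S\ge\hbar\beta$,

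$$R\ge\frac{\hbar\beta}2\,\frac{1+2\beta\lambda+\lambda^2}{1+\beta\lambda}.$$

Using $\beta\lambda\le|M|^2\le C$, we conclude that

$$R(\bar k,k)\ge c\,\mathcal N(k),\qquad R\le\sigma_1+S\le C\sigma_2.\tag{16}$$

The factor of $\chi$ left after removing the Gaussian of covariance $\sigma_2$ need not be the Fourier transform of a probability. The next lemma shows that it is exponentially close to one. The method is Cramér's exponential tilting [15], applied without assuming positivity.

**Lemma 3.** *Let $\psi$ be holomorphic for $|u|<4r$ in $\mathbb C^{2d}$, with $\psi(-\bar u)=\overline{\psi(u)}$ and $|\psi(u)+\frac12u\cdot u|\le\eta|u|^2$. Let $\kappa(u)=\kappa_0(u/r)$, where $0\le\kappa_0\le1$ is a fixed smooth even function, equal to one for $|u|\le1$ and to zero for $|u|\ge2$. If $\eta$ is small and $r$ is large, depending only on $d$ and $\kappa_0$, there is a probability density $P_+$ with second moment at most $C$ such that*

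$$\sup_{u\ \mathrm{real}}\Big|\int e^{iu\cdot\xi}P_+(\xi)\,d\xi-\kappa(u)e^{\psi(u)}\Big|\le Ce^{-cr^2}.$$

*Proof.* Take $\eta\le0.1$. For real $b$ with $|b|\le r/2$, define

$$P_b(\xi)=(2\pi)^{-2d}\int\kappa(u)\,e^{\psi(u-ib)-iu\cdot\xi}\,du .$$

The function $P_0$ is real and has integral one. For real $u$,

$$\mathrm{Re}\,\psi(u-ib)\le-0.4|u|^2+0.6|b|^2 .$$

Differentiate $e^{-tb\cdot\xi}P_{tb}$ in $t\in[0,1]$ and integrate by parts. The result is an integral of the same form, with $\kappa$ replaced by $ib\cdot\nabla\kappa$. On the support of $\nabla\kappa$ we have $\mathrm{Re}\,\psi\le-r^2/4$, and the derivatives of $\psi$ are $O(r)$. Further integrations by parts give, whenever $b\cdot\xi\ge0$,

$$|P_0(\xi)-e^{-b\cdot\xi}P_b(\xi)|\le Ce^{-r^2/5}(1+|\xi|)^{-2d-1}.\tag{17}$$

First take $b$ along $\xi$, with $|b|=\min(|\xi|,r/6)$. Then $|e^{-b\cdot\xi}P_b|\le Ce^{-0.4|b||\xi|}$. Hence

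$$\int_{|\xi|>r/6}|P_0|\le Ce^{-cr^2},\qquad\int_{|\xi|\le r/6}|\xi|^2|P_0|\le C .$$

Next fix $|\xi|\le r/6$, and let $b$ minimize the real function $\psi(-ib)-b\cdot\xi$ over $|b|\le r/2$. The minimum is at most zero, so $0.4|b|^2\le b\cdot\xi$. Thus $|b|\le5r/12$, the minimum is interior, and $\nabla\psi(-ib)=i\xi$. By Cauchy's estimate, the Hessian of $\psi$ is $-1+O(\eta)$ for $|u|\le3r$. Therefore

$$\psi(u-ib)-iu\cdot\xi=\psi(-ib)-\tfrac12|u|^2+O(\eta|u|^2).$$

For small $\eta$ it follows that

$$\mathrm{Re}\,e^{-b\cdot\xi}P_b\ge c\,e^{\psi(-ib)-b\cdot\xi}\ge c\,e^{-|\xi|^2/1.6}\ge c\,e^{-r^2/57}.$$

This exceeds the error in (17), so $P_0>0$ for $|\xi|\le r/6$. We take $P_+$ to be the normalized restriction of $P_0$ to that ball. ∎

Apply the lemma with $u=R^{1/2}k$ and $\psi=-\frac12u\cdot u+g(k)$. By (15) and (16), its hypotheses hold with $\eta=C\delta$ and $r=c\delta\sqrt\Lambda$. We fix $\delta$ small enough, then take $c_0\le\delta$ and $\Lambda_0$ large. Define the mixture

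$$\tilde\rho=\int\rho_{\bar z+R^{1/2}\xi,\ \sigma_2}\,P_+(\xi)\,d\xi,$$

with characteristic function $\tilde\chi$. Then

$$\sup_{k\ \mathrm{real}}|\chi(k)-\tilde\chi(k)|\le Ce^{-c\Lambda}.\tag{18}$$

For $|k|\le L$ this follows from Lemma 3, since $(1-\kappa)|e^\psi|\le e^{-0.4r^2}$. For $|k|>L$ both functions are small, $\tilde\chi$ by Lemma 3 and $\chi$ by (10).

To pass from (18) to the trace norm we truncate in Fock space, as in Ref. [16]. Apply the Gaussian unitary that takes $\rho_{\bar z,\sigma_2}$ to the vacuum, and use units with $\hbar=1$. By (15), (16) and Lemma 3, both $\rho(\tau)$ and $\tilde\rho$ then have mean excitation number at most $C$. Projecting onto the states with at most $n$ quanta changes either of them by at most $Cn^{-1/2}$ in trace norm [17].

The projected difference has $O(n^{2d})$ matrix elements. By Fourier inversion, each is at most

$$C\,\sup|\chi-\tilde\chi|\int|\langle i|e^{ik\cdot\hat z}|j\rangle|\,dk .$$

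Multiplication by $|k|^2$ corresponds to a double commutator of $|j\rangle\langle i|$ with $\hat z$. Plancherel's identity and the Cauchy–Schwarz inequality with weight $(1+|k|^2)^d$ thus bound the integral by $Cn^d$. Hence

$$\|\rho(\tau)-\tilde\rho\|_1\le C\big(n^{-1/2}+n^{3d}e^{-c\Lambda}\big).$$

Optimizing over $n$ gives a bound $Ce^{-c\Lambda}$, with a smaller $c$.

The construction depends continuously on $(z_0,\sigma)$ and returns packets, so it defines a Markov kernel. Divide $[0,t]$ into steps of length between $\tau/2$ and $\tau$. The evolution (2) contracts the trace norm, so the errors of the steps add. This proves (5). The statement about the centers follows from $R\le Cs_0$ and $|\bar z-\varphi(z_0)|\le C(s_0+D)$. Part (a) is proved.

We turn to the lower bound. A positive distribution has a convex cumulant generating function, and a third cumulant of order $\hbar^2$ will violate this convexity. The obstruction is the one behind Marcinkiewicz's theorem [18], which we need in a local and quantitative form. We apply it to the final Wigner function at a fixed point, regarded as a function of the *initial center*.

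A bounded nonconstant potential cannot be quadratic. So there are a point $x_*$ and a unit vector $e$ with $(e\cdot\nabla)^3V(x_*,0)\ne0$. Take $e$ as a coordinate axis, and set

$$z_*=(x_*,0),\qquad\sigma=\mathrm{diag}(s_0,\ \hbar^2/4s_0)=\mathrm{diag}(s_0,\ c_1D/2).$$

Let $\mathcal W(\xi)$ be $e^{-d\gamma\tau}$ times the Wigner function at $z_*$ and time $\tau$, for the initial packet $\rho_{\xi,\sigma}$.

Apart from the factor $e^{d\gamma t}$, Wigner functions evolve as symbols do, with $(B,f,V)$ replaced by $(-B,-f,-V)$ and $t$ by $\tau-t$. The proof of Lemma 1 is unchanged by these replacements. Calling the resulting symbol $\tilde A$, we have

$$\widehat{\mathcal W}(k)\equiv\int\mathcal W(\xi)\,e^{ik\cdot\xi}\,d\xi=\tilde A(z_*,k)\,e^{-\sigma(k,k)/2}.$$

In particular $|\widehat{\mathcal W}|\le1$ for real $k$. After a translation of $\xi$ that removes the linear term,

$$\widehat{\mathcal W}=e^{\Phi(k)},\qquad\Phi=-\tfrac12(\tilde S+\sigma)(k,k)+\tilde E(k)\qquad(|k|\le c/\hbar).$$

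Put $j(\theta)=\Phi(0,-i\theta e)$. This function is real, with $|j''(0)|\le CD$. The one-vertex term of $\Psi_0/\hbar$ is

$$\pm\frac i\hbar\int_0^\tau\big[V(x^0-\tfrac12\hbar y)-V(x^0+\tfrac12\hbar y)\big]\,dt .$$

The other terms of $\Psi$ are $O(\tau^2)$ on $\|k\|<a/\hbar$, by the Mayer bound and (13). Consequently

$$|j'''(0)|=\tfrac14\hbar^2\tau\,\big[\,|(e\cdot\nabla)^3V(x_*,0)|+o(1)\big]\qquad(\tau\to0),$$

uniformly under (3). We take $\tau$ to have been fixed small enough that $|j'''(0)|\ge c\hbar^2$. Since $j''''=O(\hbar^3)$, we can choose a constant $C_1$, a sign, and then $c_0$, so that

$$j''(\theta)\le-D\qquad\text{at}\quad\theta=\pm C_1D/\hbar^2 .\tag{19}$$

Here we used $D\le c_0\hbar$. Note that $D\theta^2=C_1^2\Lambda$.

Let $k_*=(0,-i\theta e)$ and $\xi_*=-i\nabla\Phi(k_*)$. The vector $\xi_*$ is real, and $|\xi_*|\le CD|\theta|$. Let $\Omega=N\,\mathrm{diag}(s_0,D)$, where $N$ is a large constant. We test $\mathcal W$ against the nonnegative function

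$$T(\xi)=\big[e\cdot(\xi-\xi_*)_p\big]^2\exp\Big[ik_*\cdot(\xi-\xi_*)-\tfrac12\Omega^{-1}(\xi-\xi_*,\xi-\xi_*)\Big].$$

Let $\mathcal G$ be the centered Gaussian density of covariance $\Omega^{-1}$. Set $\mathcal G_2=-\partial_e^2\mathcal G$, where $\partial_e$ differentiates in $k_e=e\cdot k_p$. Parseval's identity gives

$$\int\mathcal W\,T\,d\xi=\int\mathcal G_2(k-k_*)\,\widehat{\mathcal W}(k)\,e^{-ik\cdot\xi_*}\,dk .$$

Restrict the integral to the box in which every component of $\mathrm{Re}\,k$ is at most $2|\theta|$ in magnitude. There, move the $k_e$ contour to $\mathrm{Im}\,k_e=-\theta$. For small $c_0$ this stays within $|k|\le c/\hbar$.

Until $N$ is fixed, constants are independent of $N$. On the exterior of the box and on the two side faces of the contour,

$$|\widehat{\mathcal W}e^{-ik\cdot\xi_*}|\le e^{C\Lambda},\qquad\Omega(\mathrm{Re}\,k,\mathrm{Re}\,k)\ge4ND\theta^2 .$$

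The imaginary part of $k-k_*$ enlarges the Gaussian by at most $e^{ND\theta^2/2}$. These pieces therefore contribute $O(ND\,e^{C\Lambda-NC_1^2\Lambda})$.

What remains is

$$e^{\Phi(k_*)-ik_*\cdot\xi_*}\int_{\rm box}\mathcal G_2(u)\,e^{Y(u)}\,du,\qquad Y(u)=\Phi(k_*+u)-\Phi(k_*)-u\cdot\nabla\Phi(k_*).$$

The prefactor is positive and at least $e^{-C\Lambda}$. In the variable $\mathsf u=\Omega^{1/2}u$ we have $|Y|\le C|\mathsf u|^2/N$. Moreover, $Y$ differs from its quadratic part $Y_2$ by at most $C\hbar^2|u|^3\le CN^{-3/2}|\mathsf u|^3$. Hence

$$e^Y=1+Y_2+O\big(N^{-3/2}(|\mathsf u|^3+|\mathsf u|^4)\,e^{|\mathsf u|^2/4}\big).$$

Now $|\mathcal G_2|\le ND(1+|\mathsf u|^2)\mathcal G$. Over the whole space,

$$\int\mathcal G_2=0,\qquad\int\mathcal G_2Y_2=-\partial_e^2\Phi(k_*)=j''(\theta).$$

The integral over the box is therefore $j''(\theta)+O(D/\sqrt N)$. Fixing $N$ large and using (19), we find

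$$\int\mathcal W\,T\le-\tfrac14De^{-C\Lambda}.$$

On the other hand $\sqrt{\det\Omega}\le C\hbar^d$, so a Gaussian integration gives $\int T\le\hbar^dDe^{C\Lambda}$. Since $T\ge0$, there is a center $\xi$ with $\mathcal W(\xi)<-\hbar^{-d}e^{-C\Lambda}$, for a larger $C$. This proves (b).

The proof suggests a physical picture. Convexity fails at a tilt $|\theta|\sim D/\hbar^2$. This tilt selects displacements of order $D|\theta|$, which is $\sqrt\Lambda$ times the typical noise displacement $\sqrt D$. The surviving interference is thus associated with rare noise histories, in qualitative agreement with the noise-created paths seen in Ref. [1]. At fixed temperature $D\propto1/Q$, so the exponent in (6) varies as $Q^{-3}$. This is consistent with an abrupt loss of the nodes, although we have not evaluated the constants for the parameters of that simulation.

The result has limits. It requires a Markovian bath and an analytic potential, whereas the power-law bound of Ref. [3] needs only three derivatives. The lower bound concerns the worst packet after one step, and a particular state may be closer to a Gaussian mixture. Finally, the Markov chain retains the quantum third cumulant of order $\hbar^2$. Equation (5) therefore does not assert exponential agreement with the Fokker–Planck equation.

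In summary, for $\hbar^{4/3}\lesssim D\lesssim\hbar$, the worst-case distance of an evolved packet from a mixture of Gaussian packets is $\exp[-\Theta(D^3/\hbar^4)]$. The particle can consequently be described by a positive mixture of localized packets for times exponentially long in $D^3/\hbar^4$. The noise sets this exponent, and at high temperature the bounds are uniform in the dissipation.

---

**References**

[1] B. S. Helmkamp and D. A. Browne, "The Role of the Environment in Chaotic Quantum Dynamics" (1995).

[2] W. H. Zurek and J. P. Paz, Phys. Rev. Lett. **72**, 2508 (1994).

[3] F. Hernández, D. Ranard and C. J. Riedel, "Ehrenfest's theorem beyond the Ehrenfest time," arXiv:2306.13717, Theorem 1.

[4] F. Hernández, D. Ranard and C. J. Riedel, arXiv:2307.05326.

[5] J. Galkowski and M. Zworski, with Z. Huang, arXiv:2403.09345.

[6] Z. Li, arXiv:2408.16953.

[7] H. F. Smith, arXiv:2601.04489.

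[8] F. Hernández, D. Ranard and C. J. Riedel, arXiv:2512.17623.

[9] D. W. Moore and R. Filip, arXiv:2504.04851.

[10] M. Arnhem, V. Crescimanna, G. Patera and S. De Bièvre, arXiv:2610.10073.

[11] A. O. Caldeira and A. J. Leggett, Physica A **121**, 587 (1983).

[12] H. Dekker and M. C. Valsakumar, Phys. Lett. A **104**, 67 (1984).

[13] S. Albeverio and R. Høegh-Krohn, *Mathematical Theory of Feynman Path Integrals* (Springer, 1976); A. Schmid, Phys. Rev. Lett. **51**, 1506 (1983).

[14] D. C. Brydges and T. Kennedy, J. Stat. Phys. **48**, 19 (1987); A. Abdesselam and V. Rivasseau, arXiv:hep-th/9409094.

[15] H. Cramér, Actualités Sci. Ind. **736**, 5 (1938); H. E. Daniels, Ann. Math. Stat. **25**, 631 (1954).

[16] M. Cramer and J. Eisert, arXiv:0911.2475; S. Becker, N. Datta, L. Lami and C. Rouzé, arXiv:1912.06129.

[17] A. Winter, IEEE Trans. Inf. Theory **45**, 2481 (1999). We use $\|\rho-\Pi\rho\Pi\|_1\le C[\mathrm{Tr}\,\rho(1-\Pi)]^{1/2}$ for a state $\rho$ and a projector $\Pi$.

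[18] J. Marcinkiewicz, Math. Z. **44**, 612 (1939).
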